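\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title[Equilibrium precipitation with unequal diffusivities]{Global well-posedness for equilibrium precipitation and dissolution with unequal diffusivities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two dissolved species that diffuse and are in instantaneous equilibrium with an immobile mineral. The fluid is nowhere supersaturated, and it is saturated wherever the mineral is present. If the diffusivities coincide, the model splits into a heat equation and a scalar Stefan problem. If they differ and the solubility law is nonlinear, it is a degenerate cross-diffusion system whose well-posedness has been open.

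We prove that in two space dimensions this system has a unique global strong solution, for arbitrary diffusivities and large data. The concentrations are continuous for positive times and depend H\"older continuously on the data. Uniqueness follows from a monotonicity inequality with a variable weight, whose commutator is controlled by an unknown from which the mineral cancels. For global existence we show, by a Wiener-type estimate, that the mineral cannot concentrate.
\end{abstract}

\section{Introduction}
Sparingly soluble salts often precipitate and dissolve much faster than their ions travel through a porous rock. In simulations of reactive transport the reaction is therefore commonly replaced by an equilibrium condition: the ion product cannot exceed the solubility product, and equals it wherever the solid is present, see Kr\"autle \cite{Kr}. The region occupied by the solid is then unknown, and its boundary moves as a Stefan front. Different ions have in general different diffusion coefficients. In this paper we show that the resulting model for a binary salt is globally well posed in the plane, whatever the ratio of these coefficients.

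Models with a finite reaction rate were analysed by Knabner, van Duijn and Hengst \cite{KDH}, Bouillard et al.\,\cite{BEHM}, and Hoffmann, Kr\"autle and Knabner \cite{HKK}. The instantaneous model was derived by Bouillard et al.\,\cite{BEHHH} for one dissolved species. The work closest to ours is that of Hilhorst and Murakawa \cite{HM}, who treated two dissolved species with equal diffusivities. In that case the difference of the concentrations solves the heat equation, and a scalar Stefan problem remains. The general fast reaction limit of Murakawa \cite{Mu} also leads to a scalar equation. For the nondegenerate cross-diffusion system that arises from a fast reaction between three mobile species, Bothe, Pierre and Rolland \cite{BPR} constructed weak solutions and proved uniqueness under restrictions on the diffusivities. For the mineral problem with unequal diffusivities and a nonlinear solubility law we know of no earlier result on uniqueness or on global strong solutions.

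There are two obstacles. The direction in which the system is monotone depends on the solution, so that the $H^{-1}$ contraction of the Stefan problem is lost. Moreover, mixing two saturated fluids produces mineral at a rate quadratic in the gradients. The latent heat of the Stefan front is thus an unknown without an a priori pointwise bound, whereas the classical continuity theory \cite{CF,CE} rests on such a bound.

The rest of this section describes the model and the unknowns that we use. The main result is stated in section \ref{sec.main}.

In section \ref{sec.apr} we construct local solutions by a local energy argument in the manner of Struwe \cite{St}, and derive the a priori estimates. They start from a family of entropies of the kind used for reversible reactions in \cite{BH,Mu}. The main new step is an alternative: across any range of scales, either the oscillation decreases or the capacities of the mineral region are summable. Applying it once, we obtain a Morrey bound for the mineral. Applying it again, we obtain continuity.

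Section \ref{sec.uni} contains the proofs of uniqueness and of the main theorem. We combine unknowns in which the exchange term cancels with the monotonicity of that term, a technique used by Hittmeir, Klein, Li and Titi \cite{HKLT} for evaporation at a finite rate. It is applied here to time primitives, as in Duvaut \cite{Du}, and with a weight depending on both solutions. The resulting estimate is critical and is closed by the argument of Yudovich \cite{Yu}. Two auxiliary lemmas on level sets are proved in section \ref{sec.aux}.

\subsection{The equilibrium model}
Consider a salt $\mathrm A_a\mathrm B_b$. Let $u$ and $v$ be the concentrations of its ions, divided by $a$ and $b$ respectively, and let $m$ be the amount of mineral. The mass balances and the equilibrium condition are
\begin{gather}
\pa_t(u+m)=d_1\Delta u,\qquad \pa_t(v+m)=d_2\Delta v,\label{eq}\\
m\ge0,\qquad u\le\Gamma(v),\qquad m\,(\Gamma(v)-u)=0,\label{con}
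\end{gather}
with constants $d_1,d_2>0$. The law of mass action gives
\begin{equation}\label{sp}
\Gamma(v)=(K_{sp}\,v^{-b})^{1/a},\qquad K_{sp}>0 .
\end{equation}
The same equations describe a vapour $u$ in equilibrium with a resting condensate $m$, if $-v$ is the temperature in units of the latent heat. We allow any solubility law with
\begin{equation}\label{Gam}
\Gamma\in C^2(\mathbb R),\qquad \Gamma'<0,\qquad \Gamma',\ 1/\Gamma',\ \Gamma''\ \text{bounded},
\end{equation}
and reduce \eqref{sp} to this case in Corollary \ref{cor}. The problem keeps its form when $(u,v,\Gamma)$ is replaced by $(v,u,\Gamma^{-1})$. After rescaling time we may therefore assume in all proofs that
\[
d_1=\nu\le1=d_2 .
\]

\subsection{The dynamics in new unknowns}
Let $\phi$ be the inverse of the increasing function $\xi\mapsto\nu\xi-\Gamma^{-1}(\xi)$, and put
\[
U=(u,v),\qquad w=\Gamma(v),\qquad z=\nu u-v,\qquad\theta=u-\phi(z).
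\]
Then $\theta$ has the same sign as $u-w$, so \eqref{con} means $m\ge0$, $\theta\le0$, $m\theta=0$. The map $U\mapsto(z,\theta)$ is bi-Lipschitz. The function $\sigma=\nu\phi'$ takes values in a compact subset of $(0,1)$ and has a bounded derivative. Below, $\sigma$ and $\Lambda=\sigma(1-\sigma)/\nu$ are evaluated at $z$. From \eqref{eq} we get
\begin{align}
\Delta z&=u_t-v_t,\label{eqz}\\
m_t-\nu\Delta\theta&=F:=\sigma'|\nabla z|^2-(1-\sigma)u_t-\sigma v_t.\label{eqth}
\end{align}
The mineral has cancelled from \eqref{eqz}, and only the gradient of $z$ enters $F$. Since $\theta_t=(1-\sigma)u_t+\sigma v_t/\nu$, we also have the identity
\begin{equation}\label{alg}
\theta_t\big((1-\sigma)u_t+\sigma v_t\big)+\Lambda z_t(u_t-v_t)=(1-\sigma)u_t^2+\frac\sigma\nu v_t^2,
\end{equation}
whose right-hand side is coercive for every $\nu>0$.

\section{Setting of the problem and main result}\label{sec.main}
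Let $\Om\subset\mathbb R^2$ be a bounded smooth domain, and impose $\pa_nu=\pa_nv=0$ on $\pa\Om$. We write $\|\cdot\|$ for the norm of $L^2(\Om)$. Initial data are called \emph{admissible} if $u_0,v_0\in H^1(\Om)\cap L^\infty(\Om)$, $m_0\in L^2(\Om)$, and \eqref{con} holds a.e.

\begin{df}
A strong solution on $[0,T]$ is a triple with
\begin{equation}\label{class}
u,v\in L^\infty(0,T;H^1(\Om))\cap H^1(0,T;L^2(\Om)),\qquad m\in L^\infty(0,T;L^2(\Om)),
\end{equation}
such that \eqref{con} holds a.e., $U(0)=U_0$, and
\begin{equation}\label{weak}
\int_\Om(u+m)(t)\,\zeta+d_1\int_0^t\!\!\int_\Om\nabla u\cdot\nabla\zeta=\int_\Om(u_0+m_0)\zeta
\end{equation}
for all $\zeta\in H^1(\Om)$ and a.e.\ $t$, together with the analogous identity for $v$.
\end{df}

We always take the representative of $m$ that is weakly continuous in $L^2(\Om)$. Then \eqref{con} and \eqref{weak} hold at every time. By \eqref{eqz}, $z\in L^2(0,T;H^2(\Om))$ and $\pa_nz=0$. Hence $\nabla z\in L^4$ and $F\in L^2$ in space and time, and \eqref{eqth} holds weakly with the Neumann condition.

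\begin{thm}\label{thm}
Let $d_1,d_2>0$ and assume \eqref{Gam}. For all admissible data and every $T>0$, problem \eqref{eq}--\eqref{con} has a unique strong solution on $[0,T]$. The functions $u,v$ are continuous on $\overline\Om\times(0,T]$, and
\begin{equation}\label{box}
\inf u_0\le u\le\Gamma(v)\le\Gamma(\inf v_0).
\end{equation}
Let $\mathcal A$ be a set of admissible data in which $U_0$ is precompact in $H^1$ and bounded in $L^\infty$, and $m_0$ is bounded in $L^2$. Then there are $N_1,\alpha>0$, depending on $\mathcal A$ and $T$, such that any two solutions with data in $\mathcal A$ satisfy
\begin{equation}\label{stab}
\sup_{0\le t\le T}\big(\|U_1-U_2\|+\|m_1-m_2\|_{(H^1)'}\big)\le N_1\big(\|U_1(0)-U_2(0)\|+\|m_1(0)-m_2(0)\|\big)^\alpha .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $\Gamma$ be given by \eqref{sp}, with $a,b>0$. For admissible data with $\inf u_0>0$ and $\inf v_0>0$ there is a unique global strong solution for which $U$ takes values in a compact subset of $(0,\infty)^2$.
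\end{cor}

Indeed, we may modify $\Gamma$ outside any compact interval in $(0,\infty)$ that contains $[\inf v_0,\Gamma^{-1}(\inf u_0)]$, so that \eqref{Gam} holds. By \eqref{box} the solution does not see the modification.

\begin{rem}
Both existence and uniqueness use that the dimension is two, and the three-dimensional problem remains open. Uniqueness is proved in the class \eqref{class}. We do not address weaker solutions or the convergence of models with a finite reaction rate.
\end{rem}

Constants $C,c$ depend only on $\Om,\nu,\Gamma$, and on parameters shown as subscripts. Constants $N$ may also depend on upper bounds for $T$, $\|U_0\|_{L^\infty}$ and $\|m_0\|$. Suprema, infima and oscillations are essential ones. For $x_0\in\overline\Om$ we put
\[
B_r=B_r(x_0)=\{x\in\Om:|x-x_0|<r\},\qquad Q_r=Q_r(x_0,t_0)=B_r\times(t_0-r^2,t_0).
\]
There is $r_0\in(0,1]$ such that, for $r\le r_0$, the set $B_r$ is star-shaped with respect to a disc of radius $cr$. Consequently, if $f\in H^1(B_r)$ vanishes on a set of measure at least $\beta|B_r|$, then
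\begin{equation}\label{poi}
|f(x)|\le C_\beta\int_{B_r}\frac{|\nabla f(x')|}{|x-x'|}\,dx'\quad\text{a.e.},\qquad\int_{B_r}f^2\le C_\beta r^2\int_{B_r}|\nabla f|^2 .
\end{equation}
We also use Ladyzhenskaya's inequality and the local $H^2$ estimate,
\begin{align}
\|f\|_{L^4}^4&\le C\|f\|^2\|\nabla f\|^2,\label{lady}\\
\int_\Om|\nabla^2z|^2\vp^2&\le C\int_\Om\Big(|\Delta z|^2\vp^2+|\nabla z|^2(\vp^2+|\nabla\vp|^2)\Big).\label{H2}
\end{align}
Here $f\in H^1(\Om)$ vanishes outside some $B_{r_0}$, the function $z\in H^2(\Om)$ satisfies $\pa_nz=0$, and $\vp$ is smooth. Cutoff functions are smooth, take values in $[0,1]$, and need not vanish on $\pa\Om$.

\section{Local existence and a priori estimates}\label{sec.apr}

\begin{prop}\label{prop.loc}
There are $\e_1,c_1>0$ with the following property. If the data are admissible, $4r\le r_0$, and $\int_{B_r(x)}|\nabla U_0|^2\le\e_1$ for all $x\in\overline\Om$, then a strong solution exists on $[0,c_1r^2]$. Its norms in \eqref{class} are bounded in terms of $r$, $\|U_0\|$ and $\|m_0\|$.
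\end{prop}

\begin{proof}
Write $f^\pm=\max\{\pm f,0\}$. For $\e\in(0,1)$ we keep \eqref{eq} and replace \eqref{con} by
\begin{equation}\label{app}
\e m_t=\theta+\e^{-1}m^-,\qquad m(0)=m_0+\e\theta_0 .
\end{equation}
This semilinear system has a nonlinearity that is globally Lipschitz on $L^2(\Om)^3$. It has a global solution with $U\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and \eqref{app} gives $m_t\in H^1(0,T;L^2)$. Since the data satisfy \eqref{con}, we have $m_t(0)=0$. Equations \eqref{eqz} and \eqref{eqth} hold a.e.

For a cutoff function $\vp(x,t)$, multiply \eqref{eqth} by $\theta_t\vp^2$ and \eqref{eqz} by $\Lambda z_t\vp^2$, and integrate by parts. This is justified by mollification in time. Put $e=\frac12(\nu|\nabla\theta|^2+\Lambda|\nabla z|^2)$, which is comparable to $|\nabla U|^2$. By \eqref{alg},
\begin{multline*}
\frac{d}{dt}\int_\Om e\vp^2+\int_\Om\Big(m_t\theta_t+(1-\sigma)u_t^2+\frac\sigma\nu v_t^2\Big)\vp^2\\
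=\int_\Om\Big(e\,\pa_t\vp^2+\big(\sigma'\theta_t-\tfrac12\Lambda'z_t\big)|\nabla z|^2\vp^2-(\nu\theta_t\nabla\theta+\Lambda z_t\nabla z)\cdot\nabla\vp^2\Big).
\end{multline*}
Young's inequality yields
\begin{equation}\label{en}
\frac{d}{dt}\int_\Om e\vp^2+\int_\Om\big(m_t\theta_t+c|U_t|^2\big)\vp^2\le C\int_\Om\Big(|\nabla z|^4\vp^2+|\nabla U|^2(|\nabla\vp|^2+|\vp\vp_t|)\Big).
\end{equation}
Differentiating \eqref{app} we find $m_t\theta_t\ge\frac\e2\pa_t(m_t^2)$. Let
\[
Z(t)=\sup_{x\in\overline\Om}\Big(\sup_{s\le t}\int_{B_r(x)}(|\nabla U|^2+\e m_t^2)(s)+\int_0^t\!\!\int_{B_r(x)}|U_t|^2\Big).
\]
This function is continuous and $Z(0)\le\e_1$. Each $B_{4r}$ is covered by a bounded number of sets $B_r$. Hence \eqref{lady}, \eqref{H2} and \eqref{eqz} give $\int_0^t\!\int_{B_{2r}}|\nabla z|^4\le CZ(t)^2$ for $t\le r^2$. Using \eqref{en} with a cutoff function for $B_r$ in $B_{2r}$, we obtain
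\[
Z(t)\le C'\big(\e_1+Z(t)^2+r^{-2}tZ(t)\big),\qquad t\le r^2,
\]
with $C'\ge1$. Take $c_1=1/(4C')$ and $\e_1=c_1^2$. By continuity, $Z<2C'\e_1$ on $[0,c_1r^2]$. On this interval, and uniformly in $\e$, the function $U$ is therefore bounded in the norms \eqref{class}, $F$ is bounded in $L^2(L^2)$, and $\sqrt\e\,m_t$ is bounded in $L^\infty(L^2)$.

Next test \eqref{eqth} with $\theta^+$. Since $m_t\ge\theta/\e$, we get $\|\theta^+\|\le\e\|F\|$. As $\pa_tm^+\le\theta^+/\e$, it follows that $\|m^+(t)\|\le\|m_0\|+\int_0^t\|F\|$. Finally, $m^-=\e(\e m_t-\theta)\to0$ in $L^\infty(L^2)$ and $m^+\theta=\e m^+m_t\to0$ in $L^\infty(L^1)$. Along a subsequence, $U$ converges in $C([0,c_1r^2];L^2)$ by the Aubin--Lions lemma, and $m$ converges weakly. The limit is a strong solution.
\end{proof}

In the rest of this section $(u,v,m)$ is any strong solution on $[0,T]$ with admissible data. We repeatedly use that the weak derivatives of a Sobolev function vanish a.e.\ on its level sets.

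\begin{lemma}\label{lem.ent}
Let $G$ be continuous and piecewise affine, let $\lambda\in\mathbb R$, and let $h_1'=G$, $h_2'=\lambda-G\circ\Gamma$. Put $h=h_1(u)+h_2(v)+\lambda m$. For smooth $\psi$ and $0\le s<t\le T$,
\begin{multline}\label{ent}
\Big[\int_\Om h\psi\Big]_s^t+\int_s^t\!\!\int_\Om\Big(\nu G'(u)|\nabla u|^2+\frac{G'(w)}{|\Gamma'(v)|}|\nabla w|^2\Big)\psi\\
=\int_s^t\!\!\int_\Om\Big(h\psi_t-\nabla\big(\nu h_1(u)+h_2(v)\big)\cdot\nabla\psi\Big).
\end{multline}
For all $\ell,M,k\in\mathbb R$, both $f=u-\ell$ and $f=M-w$ satisfy, with $f_k=(k-f)^+$,
\begin{equation}\label{DG}
\int_\Om f_k^2\vp^2(t)+\int_s^t\!\!\int_\Om|\nabla f_k|^2\vp^2\le C\int_\Om f_k^2\vp^2(s)+C\int_s^t\!\!\int_\Om f_k^2\big(|\nabla\vp|^2+|\vp\vp_t|\big).
\end{equation}
Moreover \eqref{box} holds, and if $\ell\le u\le w\le M$ in $B_{2r}\times(s,t)$, then
\begin{equation}\label{cac}
\int_s^t\!\!\int_{B_r}|\nabla U|^2\le C(M-\ell)^2(r^2+t-s).
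\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ first have compact support in time. Test the two equations \eqref{eq} with $G(u)\psi$ and $(\lambda-G(w))\psi$, and add. The function $G(u)-G(w)$ and its time derivative vanish a.e.\ on $\{m>0\}$. So the terms containing $m$ reduce to $-\lambda\iint m\psi_t$. This proves \eqref{ent}, the values at $s$ and $t$ being recovered by weak continuity.

Take $\lambda=0$, $\psi=\vp^2$ and $G(\xi)=-(\ell+k-\xi)^+$. With suitable constants of integration, $h_1(u)=\frac12((\ell+k-u)^+)^2$, and $h_2(v)$ is comparable to $((\ell+k-w)^+)^2$. Since $(\ell+k-w)^+\le(\ell+k-u)^+$, Young's inequality gives \eqref{DG} for $f=u-\ell$. For $f=M-w$ use $G(\xi)=(\xi-M+k)^+$. The choice $\vp=1$, $k=0$ in \eqref{DG} gives \eqref{box}, and the choice $k=M-\ell$ gives \eqref{cac}.
\end{proof}

By \eqref{box} and the conservation of $\int_\Om(u+m)$, we have $\|U\|_{L^\infty}+\sup_t\|m(t)\|_{L^1}\le N$.

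\begin{lemma}\label{lem.en}
(i) For $0\le s<t\le T$ we have $m(t)\le m(s)+\int_s^t|F|$ a.e.\ in $\Om$.

(ii) There is $\e_*>0$ such that, if $r\le\min\{r_0,\sqrt{t_0}\}$ and $\osc_{Q_r}U\le\e_*$, then
\[
\sup_{t_0-r^2/4<t\le t_0}\int_{B_{r/2}}|\nabla U(t)|^2+\iint_{Q_{r/2}}\big(|U_t|^2+F^2\big)\le N .
\]
\end{lemma}

\begin{proof}
(i) Let $\psi\ge0$ be smooth with compact support in time, and let $S=(1+\theta/\e)^+$. On $\{m>0\}$ we have $S=1$ and $S_t=0$ a.e. Testing \eqref{eqth} with $S\psi$ and using $\nabla\theta\cdot\nabla S\ge0$, we get
\[
-\iint m\psi_t+\nu\iint S\nabla\theta\cdot\nabla\psi\le\iint|F|\psi .
\]
As $\e\to0$, the function $S\nabla\theta$ tends in $L^2$ to $1_{\{\theta=0\}}\nabla\theta=0$. Thus $m_t\le|F|$ in distributions.

(ii) Average \eqref{eqth} over $(t,t+\tau)$ and test it with $\tau^{-1}(\theta(t+\tau)-\theta(t))\vp^2$. By \eqref{con},
\[
\big(m(t+\tau)-m(t)\big)\big(\theta(t+\tau)-\theta(t)\big)\ge0 .
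\]
We discard this term, let $\tau\to0$, and treat \eqref{eqz} as before. This shows that \eqref{en}, without the term $m_t\theta_t$, holds in distributions on $(0,T)$.

Let $\vp$ be a parabolic cutoff function for $Q_{r/2}$ in $Q_r$, and let $\bar z$ be the mean of $z$ over $Q_r$. Then
\[
\int_\Om|\nabla z|^4\vp^2=-\int_\Om(z-\bar z)\,\nabla\cdot\big(|\nabla z|^2\nabla z\,\vp^2\big).
\]
By Young's inequality, \eqref{H2} and \eqref{eqz},
\[
\int_\Om|\nabla z|^4\vp^2\le C\e_*^2\Big(\int_\Om|U_t|^2\vp^2+r^{-2}\int_{B_r}|\nabla U|^2\Big).
\]
For small $\e_*$ the first term on the right is absorbed in \eqref{en}. The remaining terms are bounded by means of \eqref{cac}.
\end{proof}

We now estimate the oscillation. Fix $(x_0,t_0)$ and, for $r\le\min\{r_0,\sqrt{t_0}\}$, set
\[
g(r)=\sup_{Q_r}w-\inf_{Q_r}u .
\]
Since $u\le w$, we have $\osc_{Q_r}U\le Cg(r)$. Given $R$ with $g(R)>0$, write $\ell=\inf_{Q_R}u$, $M=\sup_{Q_R}w$ and $g=M-\ell$. With $\omega=\sup|1/\Gamma'|$ and $\kappa=1/(2+2\omega)$, define
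\[
k=M-\kappa g,\qquad\tilde u=\frac{(u-k)^+}{\kappa g},\qquad\tilde w=\frac{(w-k)^+}{\kappa g},\qquad\chi=1+\tilde u-\tilde w .
\]
In $Q_R$ we have $0\le\tilde u\le\tilde w\le1$ and
\begin{equation}\label{chi}
\chi=1\ \text{ on }\{m>0\},\qquad 0\le\chi\le\frac{(u-\ell)+(M-w)}{\kappa g}.
\end{equation}
Given $K\ge4$, a time $t_\rho\in(t_0-2\rho^2,t_0-\rho^2)$ is called \emph{good for $\rho$} if $\chi(t_\rho)\le\frac18$ on at least half of $B_{K\rho}$. For such a time we put
\[
\D_\rho=\int_{B_{K\rho}}|\nabla\chi(t_\rho)|^2 .
\]
By \eqref{chi}, this number controls the capacity of the mineral region. Let $\mathcal S(r,R)$ be the set of numbers $2^{-j}$, $j\in\mathbb N$, in the interval $[2r,R/(8K)]$.

\begin{lemma}\label{lem.alt}
For every $K\ge4$ there are $\delta\in(0,1)$ and $C_K$ with the following property. If $r<R$ and $g(r)>(1-\delta)g(R)$, then one can choose a good time for each $\rho\in\mathcal S(r,R)$ in such a way that
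\[
\sum_{\rho\in\mathcal S(r,R)}\D_\rho\le C_K .
\]
\end{lemma}

\begin{proof}
We fix small numbers $\eta$, $\alpha$, $\delta$ in this order. In steps (i) and (ii), $\rho$ is any number in $[2r,R/(4K)]$.

(i) \emph{Separation in measure.} The functions $u-\ell$ and $M-w$ are nonnegative in $Q_R$ and satisfy \eqref{DG}. By hypothesis, both have infimum less than $\delta g$ in $Q_r\subset Q_{\rho/2}$. Let $\delta=\alpha\delta_0(K,\alpha)$, with $\delta_0$ from Lemma \ref{lem.grow}. By that lemma, each of them is less than $\alpha g$ in $B_{K\rho}\times(t_0-2\rho^2,t_0-\rho^2)$, outside a set of measure at most $\alpha\rho^4$. Hence
\begin{equation}\label{sep}
\int_{t_0-2\rho^2}^{t_0-\rho^2}\!\int_{B_{K\rho}}\big((u-\ell)+(M-w)\big)\le C_K\alpha g\rho^4 .
\end{equation}

(ii) \emph{A Poincar\'e inequality with small constant.} Let $y=(u-\ell)-(v-\Gamma^{-1}(M))$. In $Q_R$,
\[
|y|\le(u-\ell)+\omega(M-w),\qquad y\ge(u-\ell)-\omega(M-u).
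\]
Thus $y\ge-\omega g$ everywhere and $y\ge g/2$ on $\{u>k\}$. Let $t=t_0-\rho^2$ and $x\in B_{2\rho}$, and let $\zeta$ be a cutoff function for $B_{\eta\rho/2}(x)$ in $B_{\eta\rho}(x)$. By \eqref{sep} there is $t'\in(t-\sqrt\alpha\rho^2,t)$ with $\int_{B_{K\rho}}|y(t')|\le C_K\sqrt\alpha\,g\rho^2$. Since $y_t=\Delta z$ and $\|\nabla\zeta\|\le C$, estimate \eqref{cac} gives
\[
\int_\Om y(t)\zeta=\int_\Om y(t')\zeta-\int_{t'}^t\!\int_\Om\nabla z\cdot\nabla\zeta\le C_K\alpha^{1/4}g\rho^2\le\frac g4\int_\Om\zeta,
\]
provided $\alpha$ is small in terms of $\eta$ and $K$. It follows that $(\omega+\frac12)\int_{\{u(t)\le k\}}\zeta\ge\frac14\int_\Om\zeta$. So $\tilde u(t)$ vanishes on a fraction of $B_{\eta\rho}(x)$ that is independent of $\eta$. Cover $B_{2\rho}$ by such sets with bounded overlap. Then \eqref{poi} gives
\begin{equation}\label{smallp}
\int_{B_{2\rho}}\tilde u^2\le C\eta^2\rho^2\int_{B_{3\rho}}|\nabla\tilde u|^2\qquad\text{at time }t_0-\rho^2 .
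\end{equation}

(iii) \emph{Summation over the scales.} Put $s=t_0-t$ and $\Theta=s^{-1}e^{-|x-x_0|^2/(4s)}$. We use \eqref{ent} on the interval $(2r)^2<s<(R/4K)^2$ with
\[
\lambda=0,\qquad G(\xi)=(\xi-k)^+/(\kappa g)^2,\qquad\psi=\Theta\vp,
\]
where $\vp(x)$ is a cutoff function for $B_{R/2}$ in $B_R$. We may take $h_1(u)=\frac12\tilde u^2$ and $0\le h_2(v)\le C$ in $Q_R$. After one more integration by parts, the right-hand side of \eqref{ent} equals
\[
\iint\Big(h\,(\psi_t+\Delta\psi)-(1-\nu)h_1\Delta\psi\Big)-\int\!\!\int_{\pa\Om}(\nu h_1+h_2)\pa_n\psi .
\]
The values of $\int_\Om h\psi$ at the two end points, and all terms containing derivatives of $\vp$, are bounded by $C$. So is the boundary term, because
\[
\int_0^\infty\!\!\int_{\pa\Om}|\pa_n\Theta|\,dS\,ds=2\int_{\pa\Om}\frac{|n\cdot(x-x_0)|}{|x-x_0|^2}\,dS\le C
\]
uniformly in $x_0$, by the standard bound for the double layer kernel \cite[Chapter 3]{Fo}. Furthermore $\Theta_t+\Delta\Theta=0$ and $-\Delta\Theta\le s^{-2}1_{\{|x-x_0|<2\sqrt s\}}$. Since $\nu\le1$, we conclude from \eqref{smallp} that
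\[
c\iint\big(|\nabla\tilde u|^2+|\nabla\tilde w|^2\big)\psi\le C+\int s^{-2}\int_{B_{2\sqrt s}}\tilde u^2\,dx\,ds\le C+C\eta^2\iint|\nabla\tilde u|^2\psi .
\]
Fix $\eta$ so that the last term is absorbed. As $\psi\ge c_K/s$ on $B_{K\sqrt s}$, we obtain
\[
\int_{(2r)^2}^{(R/4K)^2}\int_{B_{K\sqrt s}}|\nabla\chi(t_0-s)|^2\,dx\,\frac{ds}s\le C_K .
\]
For $\rho\in\mathcal S(r,R)$ the intervals $\rho^2<s<2\rho^2$ are disjoint and lie in the range of integration. By \eqref{chi} and \eqref{sep}, at least half of the times in each of them are good if $\alpha$ is small. Choose a good time at which $\D_\rho$ is at most twice its average over the interval, and sum.
\end{proof}

The next estimate replaces the missing pointwise bound for $m$. A concentration of mineral can only build up slowly. While it persists, it forces the oscillation nearby to be small, and Lemma \ref{lem.en} then shows that too little mineral is produced.

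\begin{prop}\label{prop.mor}
There are $\gamma\in(0,1)$ and $A$, depending on the same quantities as $N$, such that
\[
\int_{B_a(x)}m(t)\le Aa^\gamma\qquad\text{for all }x\in\overline\Om,\ a>0,\ t\in[0,T].
\]
\end{prop}

\begin{proof}
Take $\delta$ and $C_K$ from Lemma \ref{lem.alt} with $K=4$, and $c_0$ from Lemma \ref{lem.cap}. By \eqref{box} we can fix $n\ge1$ such that $g(r)\le(1-\delta)^ng(R)$ always implies $\osc_{Q_r}U\le\e_*$. Choose $\lambda>1$ with $\frac{c_0}2\log\lambda>C_K$, and put $\gamma=\lambda^{-n}/4$.

Let $A$ be the best constant in the asserted inequality. It is finite because $m\in L^\infty(L^2)$. We assume that $A$ is large and derive an upper bound. Choose $x_0$, $a$, $t_3$ with
\[
\int_{B_a(x_0)}m(t_3)\ge4\mathfrak m,\qquad\text{where }\mathfrak m=Aa^\gamma/8 .
\]
Since $\mathfrak m\le N$, the radius $a$ is as small as we wish when $A$ is large.

Let $\zeta$ be a cutoff function for $B_a$ in $B_{2a}$, and let $f(t)=\int_\Om m(t)\zeta$. Then $f(0)\le Na<\mathfrak m$ and $f(t_3)\ge4\mathfrak m$. Let $t_1$ be the last time before $t_3$ at which $f=\mathfrak m$, so that $f\ge\mathfrak m$ on $[t_1,t_3]$. By \eqref{weak} and \eqref{cac},
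\[
|f(t)-f(t_1)|\le N(a^2+|t-t_1|).
\]
For large $A$ it follows that $t_2:=t_1+a<t_3$ and $f(t_2)\le2\mathfrak m$.

Fix any $t_0\in[t_2,t_3]$ and put $R_i=a^{1-2\gamma\lambda^i}$ for $0\le i\le n$. Thus $R_0=a^{1-2\gamma}$ and $R_n^2=a$. We claim that
\begin{equation}\label{contr}
g(R_i)\le(1-\delta)g(R_{i+1}),\qquad0\le i<n .
\end{equation}
Otherwise Lemma \ref{lem.alt} applies with $r=R_i$ and $R=R_{i+1}$. All the good times that it provides lie in $[t_1,t_3]$. Lemma \ref{lem.cap}, applied in $B_{4\rho}$ to $\mu=m(t_\rho)$, therefore gives
\[
Aa^\gamma/8\le f(t_\rho)\le11A(4\rho)^\gamma e^{-c_0\gamma/\D_\rho}.
\]
Since $\rho/a\ge a^{-2\gamma}$, we have for small $a$
\[
\frac{c_0}{\D_\rho}\le\log\frac{4\rho}a+\frac{\log88}\gamma\le2\log\frac\rho a .
\]
The sum of $1/\log(\rho/a)$ over $\mathcal S(R_i,R_{i+1})$ tends to $\log_2\lambda>\log\lambda$ as $a\to0$. Hence $\sum\D_\rho\ge\frac{c_0}2\log\lambda>C_K$, a contradiction. This proves \eqref{contr}.

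Thus $\osc_{Q_{R_0}}U\le\e_*$. By Lemma \ref{lem.en}(ii) and the Cauchy--Schwarz inequality,
\[
\int_{t_0-R_0^2/4}^{t_0}\int_{B_{2a}}|F|\le NaR_0\qquad\text{for every }t_0\in[t_2,t_3].
\]
At most $NR_0^{-2}$ such intervals cover $(t_2,t_3)$. Lemma \ref{lem.en}(i) now gives
\[
Aa^\gamma/4=2\mathfrak m\le f(t_3)-f(t_2)\le Na/R_0=Na^{2\gamma}.
\]
Therefore $A\le4N$.
\end{proof}

With this bound, a mineral region of very small capacity dissolves completely.

\begin{lemma}\label{lem.clean}
There is $K\ge4$, depending only on $\Om,\nu,\Gamma$, with the following property. For each $\e>0$ there is $\rho_*=\rho_*(\e,\gamma,A)>0$ such that, if $g(R)\ge\e$, $\rho\le\min\{\rho_*,R/K\}$, and some good time for $\rho$ satisfies
\begin{equation}\label{smallD}
\D_\rho\le\frac{c_0\gamma}{6\log(1/\rho)},
\end{equation}
then $m=0$ in $Q_{\rho/2}$.
\end{lemma}

\begin{proof}
Rescale parabolically, so that $B_{K\rho}$ becomes $B_1$, $t_0$ becomes $0$, and $t_\rho$ becomes $-\tau$ with $K^{-2}<\tau<2K^{-2}$. Spatial Dirichlet integrals are unchanged. Put $\mu=m/g$ and $L=3\log(1/\rho)$. For small $\rho_*$, Proposition \ref{prop.mor} gives $\int_{B_a(x)\cap B_1}(1+\mu)\le e^La^\gamma$ at all times. By Lemma \ref{lem.cap} and \eqref{smallD},
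\begin{equation}\label{init}
\int_{B_1\cap\{\chi\ge1/4\}}(1+\mu)\le11e^{-L}\qquad\text{at time }-\tau .
\end{equation}

Let $\alpha_j=\frac38-2^{-j-3}$ for $j\ge0$. Let $G_j$ be the continuous function that equals $0$ below $k+\alpha_j\kappa g$, equals $1$ above $k+(1-\alpha_j)\kappa g$, and is affine in between. Set $\chi_j=G_j(u)+1-G_j(w)\in[0,1]$. Then
\begin{equation}\label{chij}
\chi_j=1\text{ on }\{\mu>0\},\qquad\chi_j=0\text{ on }\{\chi<\tfrac14\},\qquad\chi_j\ge2^{-j-3}\text{ on }\{\chi_{j+1}>0\}.
\end{equation}
Let $B^j$ be the set $B_r$ with $r=\frac12+2^{-j-1}$. Let $\vp_j(x)$ be a cutoff function for $B^{j+1}$ in $B^j$, with $|\nabla\vp_j|^2+|\nabla^2\vp_j|\le C4^j$. For times $-\tau=s_0\le s_1\le\dots\le-\tau/2$, to be chosen below, define
\[
I_j=\int(\chi_j^2+\mu)\vp_j^2(s_j),\qquad\E_j=\sup_{s_j\le t\le0}\int(\chi_j^2+\mu)\vp_j^2(t)+\int_{s_j}^0\!\int|\nabla(\chi_j\vp_j)|^2 .
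\]

Apply \eqref{ent} with $G=G_j/g$, $\lambda=1/g$ and $\psi=\vp_j^2$, taking for $h_1$ and $h_2$ the primitives that vanish at $-\infty$. Since $\ell\le u\le w\le M$, the sum $h_1(u)+h_2(v)$ is comparable to $\chi_j^2$, uniformly in $j$ and $g$. The dissipation is at least $c|\nabla\chi_j|^2\vp_j^2$. Integrate the last term of \eqref{ent} by parts, and estimate the boundary integral by the $W^{1,1}$ trace inequality for $\chi_j^2\vp_j\nabla\vp_j$. This gives
\[
\E_j\le C_1I_j+C_14^j\int_{s_j}^0\!\int_{B^j}\chi_j^2 .
\]
By \eqref{chij}, $\chi_{j+1}^2\le C16^j(\chi_j\vp_j)^4$ on $B^{j+1}$. Hence \eqref{lady} yields
\begin{equation}\label{rec}
\E_0\le C_1I_0+2\pi C_1K^{-2},\qquad\E_{j+1}\le C_1I_{j+1}+C_264^j\E_j^2,
\end{equation}
with $C_1,C_2$ independent of $K$. Put $b_j=64^{-j}/(128C_2)$, and fix $K\ge4$ with $2\pi C_1K^{-2}\le b_0/2$. We prove by induction that $\E_j\le b_j$. In view of \eqref{rec}, it suffices to choose each $s_j$ so that $C_1I_j\le b_j/2$.

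For $I_0$ this follows from \eqref{init} when $L$ is large. If $8^j\le L$, take $s_{j+1}=-\tau$. Then $I_{j+1}\le11e^{-L}$ by \eqref{init} and \eqref{chij}, while $b_{j+1}\ge cL^{-2}$. So the requirement holds for large $L$.

If $8^j>L$, choose $s_{j+1}\in(s_j,s_j+2^{-j-2}\tau)$ such that
\[
\D:=\int|\nabla(\chi_j\vp_j)(s_{j+1})|^2\le2^{j+2}K^2b_j\le C32^{-j}.
\]
Here $j$ is large because $L$ is. Since $\int(\chi_j\vp_j)^2\le b_j$, we have $\chi_j\vp_j\le\frac18$ on half of $B_1$. Also $\chi_j\vp_j=1$ on $B^{j+1}\cap\{\mu>0\}$. By \eqref{lady} and Lemma \ref{lem.cap},
\[
I_{j+1}\le C16^jb_j\D+11e^{L-c_0\gamma/\D}\le C2^{-j}b_j+11\exp(8^j-c\gamma32^j).
\]
For large $j$ this is at most $b_{j+1}/(2C_1)$, and the induction is complete. Thus $\E_j\to0$, and $\mu=0$ in $B_{1/2}\times(-\tau/2,0)$. This set contains the image of $Q_{\rho/2}$.
\end{proof}

\begin{prop}\label{prop.cont}
For all $\e,t_*>0$ there is $r_*>0$, depending only on $\e$, $t_*$ and the same quantities as $N$, such that $\osc_{Q_{r_*}(x_0,t_0)}U\le C\e$ for all $x_0\in\overline\Om$ and $t_0\in[t_*,T]$.
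\end{prop}

\begin{proof}
Take $K$ and $\rho_*$ from Lemma \ref{lem.clean}, and the corresponding $\delta$, $C_K$ from Lemma \ref{lem.alt}. Choose $n$ with $(1-\delta)^n(\Gamma(\inf v_0)-\inf u_0)\le\e$, and $\lambda>1$ with $c_0\gamma\log\lambda>6C_K$. Put $R_i=R_0^{\lambda^i}$, where $R_0<\min\{\rho_*,r_0,\sqrt{t_*}\}$ is so small that
\[
\sum_{\rho\in\mathcal S(R_{i+1},R_i)}\frac1{\log(1/\rho)}\ge\log\lambda,\qquad0\le i<n .
\]
If $g(R_n)\le\e$, then $\osc_{Q_{R_n}}U\le C\e$. Otherwise there is $i<n$ with $g(R_i)>\e$ and $g(R_{i+1})>(1-\delta)g(R_i)$. By Lemma \ref{lem.alt} and the choice of $\lambda$, some $\rho\in\mathcal S(R_{i+1},R_i)$ satisfies \eqref{smallD}. By Lemma \ref{lem.clean}, $m=0$ in $Q_{\rho/2}\supset Q_{R_n}$. In $Q_{R_n}$ the functions $u,v$ are then bounded solutions of heat equations, with the Neumann condition on $\pa\Om$. The local H\"older estimate for such solutions \cite{LSU} gives $r_*\le R_n$ with $\osc_{Q_{r_*}}U\le\e$.
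\end{proof}

\section{Uniqueness and global existence}\label{sec.uni}

\begin{prop}\label{prop.uni}
Any two strong solutions on $[0,T]$ satisfy \eqref{stab}, with $N_1$ and $\alpha$ depending only on $\Om,\nu,\Gamma,T$ and bounds for their norms in \eqref{class}. In particular, strong solutions are unique.
\end{prop}

\begin{proof}
Let $\delta\in(0,1]$ be an upper bound for the distance of the data in \eqref{stab}; for larger distances there is nothing to prove. Put
\[
p=u_1-u_2,\quad q=v_1-v_2,\quad\mu=m_1-m_2,\quad P=\int_0^tp,\quad Q=\int_0^tq .
\]
By \eqref{weak},
\begin{equation}\label{prim}
\mu=\nu\Delta P-p+f_1=\Delta Q-q+f_2,
\end{equation}
where $f_1,f_2$ do not depend on time and $\|f_1\|+\|f_2\|\le C\delta$. The functions $P,Q$ satisfy the Neumann condition, so they are bounded in $L^\infty(0,T;H^2)$. In particular $S=|\nabla P|+|\nabla Q|$ is bounded in $L^\infty(0,T;L^4)$. The mineral cancels from the equation for $Y=\nu P-Q$:
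\begin{equation}\label{Y}
\Delta Y=p-q-f_1+f_2 .
\end{equation}

Define the weight $b=\int_0^1\sigma(z_2+s(z_1-z_2))\,ds\in[c,1-c]$. Then \eqref{con} gives
\[
0\le\mu(\theta_1-\theta_2)=\mu\Big((1-b)p+\frac b\nu q\Big).
\]
Insert the first expression \eqref{prim} for $\mu$ in the term with $p$, and the second in the term with $q$. For the absolutely continuous function
\[
\E=\frac12\int_\Om\Big(\nu(1-b)|\nabla P|^2+\frac b\nu|\nabla Q|^2\Big),
\]
integration by parts yields
\begin{multline*}
\E'+\int_\Om\Big((1-b)p^2+\frac b\nu q^2\Big)\le\int_\Om\Big((1-b)pf_1+\frac b\nu qf_2\Big)\\
+\int_\Om\nabla b\cdot\Big(\nu p\nabla P-\frac q\nu\nabla Q\Big)-\frac1{2\nu}\int_\Om b_t\,\nabla Y\cdot\nabla(\nu P+Q).
\end{multline*}
The term with $b_t$ contains the factor $\nabla Y$, which gains a derivative by \eqref{Y}.

Let $n(t)=\|\pa_tU_1\|+\|\pa_tU_2\|\in L^2(0,T)$, and let $\lambda\ge4$. In the plane, $\|f\|_{L^\lambda}\le C\sqrt\lambda\,\|f\|_{H^1}$. By \eqref{eqz}, \eqref{Y} and elliptic regularity,
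\[
\|b_t\|\le Cn,\qquad\|\nabla b\|_{L^\lambda}\le C\sqrt\lambda\,n,\qquad\|\nabla Y\|_{L^\lambda}\le C\sqrt\lambda\,(\|p\|+\|q\|+\delta).
\]
By H\"older's inequality, the last two integrals above are therefore at most
\[
C\sqrt\lambda\,n\,(\|p\|+\|q\|+\delta)\,\|S\|^{1-4/\lambda}\|S\|_{L^4}^{4/\lambda}.
\]
Let $\mathcal F=\E+\delta^2$, and choose $N_0$, independent of $\delta$, larger than $\sup_t\|S\|_{L^4}^2$ and $e^4\sup_t\mathcal F$. Young's inequality gives
\[
\mathcal F'+c(\|p\|^2+\|q\|^2)\le C\delta^2+C\lambda n^2\mathcal F\,(N_0/\mathcal F)^{4/\lambda}.
\]
Taking $\lambda=\log(N_0/\mathcal F)\ge4$, we arrive at
\[
\mathcal F'+c(\|p\|^2+\|q\|^2)\le C(1+n^2)\,\mathcal F\log(N_0/\mathcal F).
\]
Gronwall's inequality for $\log(N_0/\mathcal F)$ shows that $\mathcal F\le N_0^{1-\vartheta}\delta^{2\vartheta}$, where $\vartheta=\exp(-C\int_0^T(1+n^2))$. Integrating once more, we get $\int_0^T(\|p\|^2+\|q\|^2)\le N_1\delta^\vartheta$. Since $p,q$ are bounded in $H^1(0,T;L^2)$, it follows that $\sup_t(\|p\|+\|q\|)\le N_1\delta^{\vartheta/4}$. The bound for $\mu$ in $(H^1)'$ follows from \eqref{prim}. For equal data, let $\delta\to0$.
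\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
Admissible data satisfy the hypothesis of Proposition \ref{prop.loc} for some $r>0$. So a strong solution exists on an interval $[0,T_0]$, and it is unique by Proposition \ref{prop.uni}. Let $T_*$ be the supremum of the times of existence, and suppose that $T_*<\infty$.

Apply Proposition \ref{prop.cont} on $[0,T]$, for $T_0\le T<T_*$, with $t_*=T_0$ and $C\e\le\e_*$. The radius $r_*$ does not depend on $T$. Cover $\Om\times(T_0,T)$ by a bounded number of cylinders $Q_{r_*/2}$ and use Lemma \ref{lem.en}(ii). We obtain
\[
\sup_{T_0\le t\le T}\|\nabla U(t)\|^2+\int_{T_0}^T\big(\|U_t\|^2+\|F\|^2\big)\le N',
\]
with $N'$ independent of $T$. By Lemma \ref{lem.en}(i), $\|m(t)\|$ is bounded as well. Hence the solution is strong on $[0,T_*]$. By \eqref{box} its values at $T_*$ are admissible data, and Proposition \ref{prop.loc} continues it beyond $T_*$. This contradiction shows that $T_*=\infty$.

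The bounds \eqref{box} were proved in Lemma \ref{lem.ent}, and continuity follows from Proposition \ref{prop.cont}. For data in $\mathcal A$, precompactness in $H^1$ allows a common radius $r$ in Proposition \ref{prop.loc}. All the above estimates are then uniform on $\mathcal A$, and \eqref{stab} follows from Proposition \ref{prop.uni}.
\end{proof}

\section{Two lemmas on level sets}\label{sec.aux}
The results of this section do not use the system \eqref{eq}--\eqref{con}. The first is a growth lemma of De Giorgi type, compare \cite[Chapter II]{LSU}. We include a proof because the classical statement requires the constant $1$ in front of the initial term in \eqref{DG}.

\begin{lemma}\label{lem.grow}
Let $K\ge1$ and $\alpha\in(0,1)$. There is $\delta_0(K,\alpha)\in(0,1)$, depending also on $\Om$ and the constant in \eqref{DG}, with the following property. Let $4K\rho\le r_0$, and let $f\in C(L^2)\cap L^2(H^1)$ be nonnegative and satisfy \eqref{DG} in $B_{4K\rho}\times[t_0-2\rho^2,t_0]$ for all $k>0$. If, for some $a>0$,
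\[
\big|\{f\ge a\}\cap\big(B_{K\rho}\times(t_0-2\rho^2,t_0-\rho^2)\big)\big|\ge\alpha\rho^4,
\]
then $f\ge\delta_0a$ a.e.\ in $Q_{\rho/2}$.
\end{lemma}

\begin{proof}
By scaling let $\rho=a=1$ and $t_0=0$. Put $B=B_{2K}$. Constants may depend on $K$.

(i) \emph{Spreading in space.} Suppose that $|\{f(t)\ge k\}\cap B|\ge\beta$ for all $t$ in a measurable set $J\subset(-2,0)$. Let $\Phi=\min\{n,(\log_2(k/f))^+\}$. By \eqref{DG} at the levels $2^{-i}k$, $0\le i<n$, we have $\int_{-2}^0\int_B|\nabla\Phi|^2\le Cn$. Since $\Phi=0$ on $\{f\ge k\}$ and $\Phi=n$ on $\{f<2^{-n}k\}$, inequality \eqref{poi} gives
\begin{equation}\label{spread}
\int_J|\{f(t)<2^{-n}k\}\cap B|\,dt\le C_\beta/n .
\end{equation}

(ii) \emph{Propagation in time.} By \eqref{DG},
\[
|\{f(t)<k/2\}\cap B_K|\le C|\{f(s)<k\}\cap B|+C(t-s),\qquad s<t .
\]
So there is $\tau>0$ such that, if $|\{f(s)<k\}\cap B|\le\tau$, then $f(t)\ge k/2$ on half of $B_K$ for all $t\in[s,s+\tau]\cap[-2,0]$. Call such a pair $(s,k)$ favourable.

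The hypothesis and \eqref{spread} provide a favourable pair $(s_1,k_1)$ with $s_1\in(-2,-1)$, where $k_1$ depends only on $\alpha$ and $K$. Suppose $(s_i,k_i)$ is favourable and $s_i+\tau<0$. Then \eqref{spread} with $J=(s_i+\tau/2,s_i+\tau)$ provides a favourable pair with $s_{i+1}\in J$ and $k_{i+1}=ck_i$. After a bounded number of steps the intervals $[s_i,s_i+\tau]$ cover $(-1,0)$. Hence there is $k_*(K,\alpha)>0$ such that $f(t)\ge k_*$ on half of $B_K$ for all $t\in(-1,0)$. Applying \eqref{spread} once more, we find $|\{f<k\}\cap Q_1|\le C/n$ for $k=2^{-n}k_*$.

(iii) \emph{Iteration.} Let $\lambda_i=\frac12(1+2^{-i})$ and $Y_i=|\{f<\lambda_ik\}\cap Q_{\lambda_i}|$. By \eqref{DG} and \eqref{lady},
\[
(2^{-i-2}k)^4\,Y_{i+1}\le C(4^ik^2Y_i)^2,
\]
that is, $Y_{i+1}\le C256^iY_i^2$. For a sufficiently large fixed $n$, the number $Y_0$ is so small that $Y_i\to0$. Thus $f\ge k/2$ in $Q_{1/2}$.
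\end{proof}

The second lemma is a form of the exponential integrability of $H^1$ functions in the plane, compare \cite[Section 7.8]{GT}.

\begin{lemma}\label{lem.cap}
There is $c_0>0$, depending only on $\Om$, with the following property. Let $r\le r_0$ and $\gamma\in(0,1]$. Let $\chi\in H^1(B_r)$ satisfy $\chi\le\frac18$ on at least half of $B_r$, and put $\D=\int_{B_r}|\nabla\chi|^2$. Let $\mu\ge0$ be an integrable function that vanishes outside $B_r\cap\{\chi\ge\frac14\}$ and satisfies $\int_{B_s(x)}\mu\le As^\gamma$ for all $x\in\overline\Om$ and $s>0$. Then
\[
\int_{B_r}\mu\le11Ar^\gamma e^{-c_0\gamma/\D}.
\]
The same holds, with the same $c_0$, after a dilation of $\Om$.
\end{lemma}

\begin{proof}
Assume $\mathfrak m=\int\mu>0$. Apply \eqref{poi} to $(\chi-\frac18)^+$, integrate against $\mu$, and use the Cauchy--Schwarz inequality. Since
\[
\int_{B_r}\frac{dy}{|x-y|\,|x'-y|}\le C\log\frac{4r}{|x-x'|},\qquad x,x'\in B_r,
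\]
we obtain
\[
\mathfrak m^2\le C\D\iint\mu(x)\mu(x')\log\frac{4r}{|x-x'|}\,dx\,dx' .
\]
For fixed $x$, the integral in $x'$ is at most
\[
\int_0^{4r}\min\{\mathfrak m,As^\gamma\}\,\frac{ds}s=\frac{\mathfrak m}\gamma\log\frac{eA(4r)^\gamma}{\mathfrak m}.
\]
Hence $c_0\gamma/\D\le\log(4eAr^\gamma/\mathfrak m)$, and $4e<11$.
\end{proof}

\end{document}
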